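\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\a{\alpha}
\def\D{\mathscr{D}}
\def\H{\mathfrak{H}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\wh{\widehat}
\newcommand{\n}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}

\title{Sharp eigenvalue bounds for non-selfadjoint Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Dirac operator $\D_0+V$ of mass $m$ in dimension $n\ge1$, with a possibly non-Hermitian potential, and let $\nu$ be the sum of the $n$ mixed norms $L^1_{x_j}L^\infty_{\wh x_j}$ of $V$. We prove that, if $m>0$ and $\nu<\pi/2$, all the eigenvalues lie in the two disks with diameters $\pm[m\cos\nu,\,m/\cos\nu]$. If $m=0$, the same condition makes $\D_0+V$ similar to $\D_0$. The threshold $\pi/2$ and the endpoints $\pm m/\cos\nu$ are optimal in every dimension. When the sum is replaced by the largest of the $n$ norms, we show that the optimal threshold is asymptotic to $\pi/(2\sqrt n)$ as $n\to\infty$.

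The proofs combine the Birman--Schwinger principle with resolvent estimates whose constants do not depend on the dimension.
\end{abstract}

\section{Introduction}

The eigenvalues of a non-selfadjoint operator obey no variational principle. Several methods are available to confine them to a region of the complex plane, but in dimension larger than one these methods seldom give the best constants. In this paper we obtain such constants for
\[
\D_V=\D_0+V,\qquad \D_0=\a\cdot D+m\a_0=\sum_{j=1}^n\a_jD_j+m\a_0,\qquad D_j=-i\partial_j,
\]
the Hamiltonian of a relativistic particle of mass $m\ge0$ in an external field. Here $n\ge1$, the Hermitian $N\times N$ matrices $\a_0,\dots,\a_n$ satisfy $\a_j\a_l+\a_l\a_j=2\delta_{j,l}I$, and the operator acts in $\H=L^2(\R^n;\C^N)$. The potential $V\colon\R^n\to\C^{N\times N}$ is measurable and need not be Hermitian. We write $|V(x)|$ for its operator norm.

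The model result concerns the Schr\"odinger operator on the line. Abramov, Aslanyan and Davies \cite{AAD} proved that its eigenvalues outside $[0,\infty)$ satisfy the sharp bound $|z|^{1/2}\le\frac12\n{V}_{L^1}$. Frank \cite{Fra} obtained $L^p$ bounds in higher dimensions from uniform resolvent estimates.

To describe the situation for $\D_V$, let $m>0$ and $0\le\theta<\pi/2$, and denote by $\B_\theta$ the union of the two closed disks whose diameters are the segments
\[
[m\cos\theta,\ m/\cos\theta]\qquad\text{and}\qquad[-m/\cos\theta,\ -m\cos\theta].
\]
For $n=1$ and $\n V_{L^1}<1$, Cuenin, Laptev and Tretter \cite{CLT} proved that the non-embedded eigenvalues belong to $\B_\theta$ with $\theta=\arcsin\n V_{L^1}$, and that there are none if $m=0$. Better constants are known for two special classes of potentials on the line. For the Zakharov--Shabat system, which is massless, Klaus and Shaw \cite{KS} found the sharp $L^1$ threshold $\pi/2$. For scalar potentials $V\le0$, Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} found the sharp lower bound $m\cos\n V_{L^1}$ for the eigenvalues in the gap.

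For $n\ge2$, the $L^p$ conditions in \cite{Cue17,FK} lead to unbounded enclosures; see \cite{MS} for potentials with a special matrix structure. A compact enclosure for general matrices was found by D'Ancona, Fanelli and Schiavone \cite{DFS}. They proved that there is $C_0>0$ such that, if
\begin{equation}\label{DFS}
\max_{1\le j\le n}\n{V}_{L^1_{x_j}L^\infty_{\wh x_j}}<C_0,
\end{equation}
then the eigenvalues lie in some $\B_\theta$ when $m>0$, and are absent when $m=0$. Both $C_0$ and $\theta$ involve an unspecified constant depending on $n$. Later, with Krej\v ci\v r\'ik \cite{DFKS}, they obtained explicit constants for $n\ge3$ in terms of the stronger dyadic norm $\n{|x|V}_{\ell^1L^\infty}$. For $n=3$ their threshold is about $6\cdot10^{-5}$.

Our aim is a sharp form of the theorems of \cite{CLT,DFS}. We first fix some notation.

\begin{notations}
We write $\sigma$, $\sigma_p$ and $\rho$ for the spectrum, the point spectrum and the resolvent set, and $R_0(z)=(\D_0-z)^{-1}$. The operator $\D_0$ has no eigenvalues, and $\sigma(\D_0)=(-\infty,-m]\cup[m,\infty)$. The vector $\wh x_j\in\R^{n-1}$ is obtained from $x$ by deleting $x_j$. For a scalar or matrix-valued $V$ we set
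\[
v_j(x_j)=\esssup_{\wh x_j}|V(x)|,\qquad \nu_j=\int_\R v_j,\qquad
\n V_{Y_p}=\n{(\nu_1,\dots,\nu_n)}_{\ell^p}.
\]
All these norms define the same space $Y$, and the norm in \eqref{DFS} is $\n V_{Y_\infty}$. For $V\in Y$ the operator $\D_V$ acts in the sense of distributions on
\[
\dom(\D_V)=\{\psi\in\H\colon |V|^{1/2}\psi\in\H,\ \D_0\psi+V\psi\in\H\}.
\]
Under our smallness assumptions this is the closed realization used in \cite{CLT,DFS}; see Section~\ref{sec3}. Finally, we put
\[
\Theta(z)=2\arctan\min\Big\{\Big|\frac{z-m}{z+m}\Big|^{1/2},\Big|\frac{z+m}{z-m}\Big|^{1/2}\Big\},
\]
with $\Theta\equiv\pi/2$ if $m=0$. For $m>0$ we have $\B_\theta=\{z\colon\Theta(z)\le\theta\}$. For real $|\lambda|>m$ we have $\cos\Theta(\lambda)=m/|\lambda|$.
\end{notations}

Our results are the following.

\begin{theorem}\label{thm1}
Let $n\ge1$ and $m>0$. If
\[
\nu:=\n V_{Y_1}=\sum_{j=1}^n\n{V}_{L^1_{x_j}L^\infty_{\wh x_j}}<\frac\pi2,
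\]
then every eigenvalue of $\D_V$, embedded or not, belongs to $\B_\nu$. Moreover, $\sigma(\D_V)\subset\sigma(\D_0)\cup\B_\nu$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge1$ and $m=0$. If $\n V_{Y_1}<\pi/2$, then $\D_V$ is similar to $\D_0$. In particular, it has no eigenvalues and $\sigma(\D_V)=\R$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $m\ge0$ and $\e>0$. The following hold with bounded, compactly supported potentials.
\begin{itemize}
\item[(i)] If $n=1$, every $z\in\rho(\D_0)$ is an eigenvalue of some $\D_V$ with $\n V_{L^1}\le\Theta(z)+\e$.
\item[(ii)] If $n\ge2$, $\lambda\in\R$ and $|\lambda|>m$, then some $\D_V$ with $\n V_{Y_1}\le\Theta(\lambda)+\e$ has a non-real eigenvalue $z$ with $|z-\lambda|<\e$.
\item[(iii)] If $|\lambda|$ is large enough, depending on $m$ and $\e$, then (ii) also holds with the bound on $V$ replaced by $\n V_{Y_\infty}\le\frac{\pi}{2\sqrt n}+\e$.
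\end{itemize}
\end{theorem}

Thus, in every dimension, $\pi/2$ cannot be increased in Theorems~\ref{thm1} and~\ref{thm2}, and $\B_\nu$ cannot be replaced by $\B_\theta$ with $\theta<\nu$.

The last result concerns the norm in \eqref{DFS}. Let $C_0(n)$ be the supremum of the numbers $c$ such that $\bigcup_{\n V_{Y_\infty}\le c}\sigma_p(\D_V)$ is bounded (if $m>0$) or empty (if $m=0$).

\begin{theorem}\label{thm4}
For every $m\ge0$ we have
\[
\frac{\pi}{2n}\le C_0(n)\le\frac{\pi}{2\sqrt n},\qquad\lim_{n\to\infty}\sqrt n\,C_0(n)=\frac\pi2 .
\]
\end{theorem}

\begin{remark}
Since $\nu<\arcsin\nu$ for $0<\nu<1$, Theorem~\ref{thm1} improves both the disks and the threshold of \cite{CLT}. By Theorem~\ref{thm3}(i), for $n=1$ and $\nu>0$ no smaller closed set can replace $\B_\nu$. There is no conflict with the extremal examples in \cite{CLT}, which are point interactions and not $L^1$ functions. As for \cite{DFKS}, a dyadic decomposition gives $\n V_{Y_1}\le4n\n{|x|V}_{\ell^1L^\infty}$. Hence our theorems apply whenever $\n{|x|V}_{\ell^1L^\infty}<\pi/(8n)$, which is about $0.13$ for $n=3$.
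\end{remark}

\begin{remark}
For fixed $n\ge2$ we do not know whether $C_0(n)=\pi/(2\sqrt n)$. Nor do we claim, for $n\ge2$, that the possible eigenvalues fill $\B_\nu$.
\end{remark}

\begin{remark}\label{remS}
The main ingredient is the estimate
\[
\n{|V|^{1/2}R_0(z)|V|^{1/2}}\le\n V_{Y_1}/\Theta(z),
\]
proved in Section~\ref{sec2}. As a limiting case we obtain, for $z\notin[0,\infty)$,
\begin{equation}\label{schr}
\n{|V|^{1/2}(-\Delta-z)^{-1}|V|^{1/2}}\le\tfrac12|z|^{-1/2}\n V_{Y_1},
\end{equation}
which extends the estimate behind \cite{AAD} to all dimensions with the same constant. Section~\ref{sec3} contains the form of the Birman--Schwinger principle that we need, and the theorems are proved in Section~\ref{sec4}.
\end{remark}

\section{Uniform resolvent estimates}\label{sec2}

In this section $w\in Y$ is a non-negative, non-zero weight, and $v_j,\nu_j$ refer to $w$. We call $g\in\H$ a test function if $g$ and $w^{1/2}g$ are bounded and compactly supported. Test functions are dense, and weighted operators are first defined as forms on them.

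\begin{lemma}\label{lem1}
For every $z\in\rho(\D_0)$,
\[
\n{w^{1/2}R_0(z)w^{1/2}}\le\frac{\n w_{Y_1}}{\Theta(z)}.
\]
\end{lemma}

\begin{lemma}\label{lem2}
For every $\e>0$ there is $C_\e$, depending only on $\e$, such that for $z\in\rho(\D_0)$
\[
\n{w^{1/2}R_0(z)w^{1/2}}\le\Big[\Big(\frac2\pi+\e\Big)\n w_{Y_2}+C_\e\n w_{Y_\infty}\Big]\cot\frac{\Theta(z)}2 .
\]
\end{lemma}

\begin{remark}
As in \cite{DFS}, we split the resolvent into $n$ pieces and treat the $j$-th piece as a family of operators in the variable $x_j$. Lemma~\ref{lem1} is sharp for waves travelling along each axis, so the splitting must lose nothing there. We use an algebraic identity containing a second, damped, resolvent. The damping factor is then read as the probability that two points lie in the same interval of a random partition of the line.
\end{remark}

We begin with a reduction common to both lemmas. Let $k^2=z^2-m^2$ with $\Im k>0$, and write $(z+m)/k=\zeta e^{i\varphi}$ with $\zeta>0$. Put $Z=\zeta^{\a_0}$, and let $U$ be the unitary matrix $e^{i\varphi\a_0/2}$. The anticommutation relations give $R_0(z)=U\mathcal R(k)U$, where
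\begin{equation}\label{Rk}
\mathcal R(k)=(\a\cdot D+kZ)(-\Delta-k^2)^{-1}=Z^{1/2}(\a\cdot D-k)^{-1}Z^{1/2}.
\end{equation}
Replacing $(\zeta,\a_0)$ by $(\zeta^{-1},-\a_0)$ if necessary, we may assume
\[
\zeta=\cot(\theta/2)\ge1,\qquad \theta=\Theta(z).
\]
From now on $\zeta$ and $k$ are independent parameters. For test functions $f,g$ let $\Lambda(k)=(w^{1/2}f,\mathcal R(k)w^{1/2}g)$. With $F=Z^{1/2}w^{1/2}f$ and $G=Z^{1/2}w^{1/2}g$ we have
\[
\Lambda(k)=\int_\R\frac{\varrho(\tau)}{\tau-k}\,d\tau,\qquad
\varrho(\tau)=|\tau|^{n-1}\int_{S^{n-1}}\wh F(\tau\omega)^\dagger\,\frac{1+\a\cdot\omega}2\,\wh G(\tau\omega)\,d\omega .
\]
The function $\varrho$ is integrable and locally Lipschitz, and $\varrho,\varrho'$ grow at most polynomially. So $\Lambda$ extends continuously to $\Im k\ge0$, with polynomial growth. By the Phragm\'en--Lindel\"of principle it suffices to bound $\Lambda$ on $\R\setminus\{0\}$. Taking adjoints and changing the signs of $\a_1,\dots,\a_n$ exchanges the two half-lines, and the dilations $w\mapsto\tau w(\tau\,\cdot)$ preserve each $\nu_j$. \emph{It is therefore enough to estimate $\Lambda(1)$.}

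For Lemma~\ref{lem1} we need two results on integral operators.

\begin{lemma}\label{lem3}
On a measure space of total mass $\ell$, let $A$ and $B$ be complex kernels with $A(t,t')=-A(t',t)$, $B(t,t')=B(t',t)$, $|A|\le1$ and $|B|\le r$. Then the operator with kernel $\frac12(A+B)$ has norm at most $\ell\max\{\frac{1+r}3,\frac16+\frac r2\}$ on $L^2$.
\end{lemma}

\begin{proof}
We use the classical fact (see \cite{Bjo}) that $\iint|u-u'|\,d\mu\,d\mu\le4/3$ for every probability measure $\mu$ on $S^2$. To check it, let $de$ be the normalized surface measure and $P(e,\tau)=\mu\{u\colon u\cdot e>\tau\}$. Since $|u-u'|=2\int|(u-u')\cdot e|\,de$, the double integral equals $4\int_{-1}^1\int P(1-P)\,de\,d\tau$. As $\int P\,de=(1-\tau)/2$, Jensen's inequality gives the bound.

The Hopf map sends unit vectors $h,h'\in\C^2$ to points $u,u'\in S^2$ with $|\det(h,h')|=\frac12|u-u'|$. Hence, for every integrable $\C^2$-valued function $h$,
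\begin{equation}\label{det}
\iint|\det(h(t),h(t'))|\le\frac23\Big(\int|h|\Big)^2 .
\end{equation}
Let $\n f=\n g=1$ and $J_\pm=\iint|f(t)g(t')\pm f(t')g(t)|$. We apply \eqref{det} to $h=(f,g)$, and then to the function equal to $(f,g)$ and $(f,-g)$ on two copies of the space. With the Cauchy--Schwarz inequality, this gives
\[
J_-\le\tfrac43\ell,\qquad J_-+J_+\le\tfrac83\ell,\qquad J_+\le2\ell .
\]
By symmetrization, the bilinear form of the operator is bounded by $\frac14(J_-+rJ_+)$. The first two inequalities settle the case $r\le1$, and the last two the case $r\ge1$.
\end{proof}

\begin{lemma}\label{lem4}
Let $0\le v\in L^1(\R)$, $0\le\beta\le c\le1$, $\eta>0$ and $\phi=e^{-\eta|t-t'|}$. Let $p,q$ be symmetric complex kernels on $\R$ such that
\begin{equation}\label{crit}
|p|\le1,\qquad|q-(c-\beta\phi)p|\le\tfrac12\beta\phi+\tfrac89(1-c).
\end{equation}
Then, for $1\le j\le n$, the operator $T[p,q]$ with kernel $\frac12(\sgn(t-t')\,p\,\a_j+qZ)$ on $L^2(\R,v\,dt;\C^N)$ has norm at most $\n v_{L^1}/\theta$.
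\end{lemma}

\begin{proof}
We may assume $\int v=1$. The space $\C^N$ is an orthogonal sum of planes on which $\a_j,\a_0$ are the Pauli matrices $\sigma_1,\sigma_3$, so we may take $N=2$. With $e_\pm=2^{-1/2}(\zeta^{1/2},\pm\zeta^{-1/2})^T$, the kernel is
\begin{equation}\label{split}
\sum_\pm\tfrac12\big(q\pm\sgn(t-t')p\big)\,e_\pm e_\pm^T .
\end{equation}

\textit{Step 1: $p=q=1$.} In the variable $\tau=\int_{-\infty}^tv$, the operator $T[1,1]\sigma_3$ acts on $L^2(0,1)$ with kernel $e_+e_-^T$ for $\tau>\tau'$ and $e_-e_+^T$ for $\tau<\tau'$. It is compact and selfadjoint. An eigenfunction $h$ with eigenvalue $1/\kappa$ satisfies
\[
h'=\kappa\sigma_1\sigma_3h,\qquad h(0)\in\C e_-,\qquad h(1)\in\C e_+ .
\]
The matrix $\sigma_1\sigma_3$ generates the rotations of the plane, and the angle from $e_-$ to $e_+$ is $\theta\le\pi/2$. So $\kappa\in\theta+\pi\mathbb Z$, and $\n{T[1,1]}\le1/\theta$.

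\textit{Step 2: block kernels.} Fix a countable partition of $\R$ into intervals. Suppose that $q=p$ when $t,t'$ lie in different intervals, and $|q|\le1/2$ otherwise. Writing $f_\pm=e_\pm^Tf$, we have
\[
|f|^2=\tfrac12(\zeta+\zeta^{-1})(|f_+|^2+|f_-|^2)-(\zeta-\zeta^{-1})\Re(f_+\overline{f_-}).
\]
On each interval $I$ of mass $\ell_I=\int_Iv>0$, define the constant vector $f^\sharp$ by $f^\sharp_\pm=(\ell_I^{-1}\int_I|f_\pm|^2v)^{1/2}$. Since $\zeta\ge1$, the Cauchy--Schwarz inequality gives $\n{f^\sharp}\le\n f$. We claim that
\[
|(f,T[p,q]g)|\le(f^\sharp,T[1,1]g^\sharp).
\]
For the contribution of $I\times I'$ with $I\ne I'$, this follows from \eqref{split} and $|p|\le1$. By Lemma~\ref{lem3} with $r=1/2$, the contribution of $I\times I$ is at most $\frac12\ell_I^2\sum_\pm f^\sharp_\pm g^\sharp_\pm$, which is exactly its contribution to the right-hand side. Hence $\n{T[p,q]}\le1/\theta$. The same argument with $f_\pm^\sharp=|f_\pm|$ gives $\n{T[p,p]}\le1/\theta$.

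\textit{Step 3: $|q|\le8/9$.} The matrix $Z$ is a convex combination of $\zeta I$ and $\zeta\sigma_3$. With $\zeta I$ in place of $Z$, we diagonalize $\sigma_1$. With $\zeta\sigma_3$ in place of $Z$, we multiply by $\sigma_3$ and diagonalize the unitary matrix $\sigma_3\sigma_1$. In both cases Lemma~\ref{lem3} applies with $r=8\zeta/9$, and so
\[
\n{T[p,q]}\le\max\Big\{\frac13+\frac{8\zeta}{27},\ \frac16+\frac{4\zeta}9\Big\}.
\]
The first number is at most $1/\theta$. Indeed $\frac{17}{27}<\frac2\pi$ at $\zeta=1$, and $\frac{d}{d\zeta}\theta^{-1}=2\theta^{-2}\sin^2\frac\theta2\ge\frac4{\pi^2}>\frac8{27}$. For the second we use $\arctan y\le4y/(4+y^2)$ on $[0,1]$. This holds because the difference is non-negative at both endpoints and its derivative has the sign of $4-5y^2$. Taking $y=1/\zeta$, we get
\[
\frac1\theta\ge\frac\zeta2+\frac1{8\zeta}=\frac{4\zeta}9+\Big(\frac\zeta{18}+\frac1{8\zeta}\Big)\ge\frac{4\zeta}9+\frac16 .
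\]

\textit{Step 4: the general case.} By \eqref{crit} there is a symmetric kernel $q_0$ with $|q_0|\le1$ and
\[
q=(c-\beta)\,p+\beta\big[(1-\phi)p+\tfrac12\phi q_0\big]+(1-c)\,\tfrac89q_0 .
\]
Cut $\R$ at the points of a Poisson process of intensity $\eta$. Then $t$ and $t'$ lie in the same interval with probability $\phi$, so the bracket is an average of kernels as in Step~2. Therefore $T[p,q]$ is an average of operators of norm at most $1/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem1}]
If $n=1$, the kernel of $\mathcal R(k)$ is $\frac i2e^{ik|t-t'|}(\sgn(t-t')\a_1+Z)$, and Lemma~\ref{lem4} applies with $c=1$, $\beta=0$. Let $n\ge2$, and put
\[
\mu=1+\tfrac i3,\qquad\delta=\mu^2-1=-\tfrac19+\tfrac23i,\qquad|\delta|=\tfrac{\sqrt{37}}9<0.68 .
\]
The symbol of $\mathcal R(k)$ is the sum over $j=1,\dots,n$ of
\[
\frac{\a_j\xi_j}{|\xi|^2-k^2}+\frac Zk\Big(\frac{\xi_j^2}{|\xi|^2-k^2}-\frac{\xi_j^2-\mu^2/n}{|\xi|^2-\mu^2}\Big).
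\]
Fix $\wh\xi_j$ and set $s=|\wh\xi_j|$, $a=\sqrt{k^2-s^2}$, $b=\sqrt{\mu^2-s^2}$, with positive imaginary parts. The $j$-th term acts in $x_j$ by convolution with $\frac i2(\sgn(t)p(|t|)\a_j+k^{-1}q(|t|)Z)$, where
\[
p(t)=e^{iat},\qquad q(t)=ae^{iat}-\gamma e^{ibt},\qquad\gamma=b-\frac{\mu^2}{nb}.
\]
Write $b=b_1+i\eta$, $u=b-a$ and $\phi=e^{-\eta t}$. For $t\ge0$ we have
\begin{equation}\label{q}
q=a(p-e^{ibt})+q(0)e^{ibt},\qquad
|p-e^{ibt}|=\Big|u\int_0^te^{ia(t-\tau)+ib\tau}d\tau\Big|\le\frac{|u|}\eta(1-\phi).
\end{equation}
In particular the kernels are bounded uniformly in $t$, $s$ and $k$ near $1$, and we may let $k\to1$ by dominated convergence. From now on $k=1$, so that $a\in[0,1]\cup i(0,\infty)$ and $b^2=a^2+\delta$.

We shall check \eqref{crit} for every $s$. This suffices, because $w^{1/2}f=v_jf_j$ with $\int v_j|f_j|^2\le\n f^2$, and likewise for $g$. Lemma~\ref{lem4} and Plancherel's theorem in $\wh x_j$ then bound the $j$-th term of $\Lambda(1)$ by $\nu_j\theta^{-1}\n f\n g$.

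\textit{Estimate at $t=0$.} Since $a,b$ lie in the closed first quadrant, $|u|^2\le|u||a+b|=|\delta|$. In particular $|u|<8/9$. From $2\eta^2=|a^2+\delta|-a^2+\frac19$ we get
\[
(\Im a)^2\le\eta^2\le(\Im a)^2+\tfrac25,\qquad\text{hence}\quad(\Im u)^2\le\tfrac25 .
\]
Since $|u|\le1$,
\[
|1-u^2|^2=(1+(\Im u)^2)^2-(\Re u)^2\big(2-2(\Im u)^2-(\Re u)^2\big)\le(7/5)^2 .
\]
Also $|b|^2\ge\Im(b^2)=2/3$, so $|1-u^2|/|2b|<0.86$. As $n\ge2$, the number $q(0)=-u+\mu^2/(nb)$ lies on the segment joining $-u$ to $-u+\mu^2/(2b)=(1-u^2)/(2b)$. Hence $|q(0)|\le8/9$.

\textit{Estimate for $s>1$.} Here $|a|=\Im a\le\eta$, and \eqref{q} gives $|q|\le|u|(1-\phi)+|q(0)|\phi\le8/9$. This is \eqref{crit} with $c=\beta=0$.

\textit{Estimate for $0\le a\le7/9$.} For any $a\in[0,1]$ we have $b_1\eta=1/3$ and $b_1^2-a^2=\eta^2(1-b_1^2)$. It follows that $a\le b_1\le1$. Moreover $b_1\ge1/2$, since $\eta^2\le2/5$. Thus
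\[
\frac{a(b_1-a)}\eta=\frac a{a+b_1}\cdot\frac{1+b_1}{3b_1}\,(1-b_1)\le\frac{1-a}2 .
\]
Using $\eta t\phi\le1-\phi$, we obtain for all $a\in[0,1]$
\begin{equation}\label{drift}
a|\phi p-e^{ibt}|\le a(b_1-a)t\phi\le\tfrac12(1-a)(1-\phi).
\end{equation}
By \eqref{q} and \eqref{drift}, $|q|\le\frac12(1+a)(1-\phi)+|q(0)|\phi$. For $a\le7/9$ this is again at most $8/9$.

\textit{Estimate for $7/9\le a\le1$.} We take $c=a$ and $\beta=(1-\frac1n)a$, and put $y=1-a\in[0,\frac29]$. Then
\[
q-(a-\beta\phi)p=\beta(\phi p-e^{ibt})-(\gamma-\beta)e^{ibt}.
\]
By \eqref{drift}, it suffices to show that
\[
|\gamma-\beta|=\Big|\Big(1-\frac1n\Big)u-\frac{s^2}{nb}\Big|\le\Big(1-\frac1n\Big)\frac a2+\frac89y .
\]
By convexity in $1/n\in[0,1/2]$, this follows from
\begin{equation}\label{two}
|u|\le\tfrac12,\qquad|u-s^2/b|\le\tfrac12+\tfrac54y .
\end{equation}
The first bound holds because $|u|^2\le|\delta|^2/(4a^2)\le37/196<1/5$. For the second, note that
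\[
|b|^2\ge\tfrac7{10}\big(\Re(b^2)+\Im(b^2)\big)=\tfrac7{10}\big(a^2+\tfrac59\big)=\tfrac14(1+a)^2+\tfrac9{20}\big(a-\tfrac59\big)^2 .
\]
Hence $|b|\ge8/9$ and $s^2/|b|\le2y$. Furthermore $\Re(ub)\ge-\eta^2$ and $\eta\le1/(3a)\le3/7$. Therefore
\[
\Big|u-\frac{s^2}b\Big|^2=|u|^2-\frac{2s^2\Re(ub)}{|b|^2}+\frac{s^4}{|b|^2}\le\frac15+\frac56y+4y^2\le\Big(\frac12+\frac54y\Big)^2 .
\]
In the last step the difference is concave in $y$, and positive at $y=0$ and $y=2/9$. This proves \eqref{two} and the lemma.
\end{proof}

We have proved that $\n{w^{1/2}\mathcal R(k)w^{1/2}}\le\n w_{Y_1}/\theta$ for all $\zeta\ge1$ and $\Im k>0$. The compression of $\mathcal R(k)$ to $\ker(\a_0-1)$ is $\zeta k(-\Delta-k^2)^{-1}$, and $\zeta\theta\to2$ as $\zeta\to\infty$. This gives \eqref{schr}.

For Lemma~\ref{lem2} we need orthogonality between the directions. Let $0<\e<1$ and $r=1+\e$. Let $\Pi_j$ be the Fourier projection onto $\{|\wh\xi_j|\le r\}$, let $\n\cdot_{j,p}$ be the norm of $L^p_{x_j}L^2_{\wh x_j}$, and put $d_{j,h}F=F(x_j+h,\wh x_j)-F(x)$.

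\begin{lemma}\label{lem5}
For $g\in\H$ and $h\in\R$,
\begin{equation}\label{orth1}
\sum_j\nu_j^{-1}\n{\Pi_jd_{j,h}(w^{1/2}g)}_{j,1}^2\le8(1+h^2)\n g^2 .
\end{equation}
If $F_j=\Pi_jF_j$ for all $j$, then, with $C_\e$ depending only on $\e$,
\begin{equation}\label{orth2}
\int w\Big|\sum_j\partial_jF_j\Big|^2\le(r^2+\e)\sum_j\Big[\int v_j|F_j|^2+\e\nu_j\n{F_j}_{j,\infty}^2+C_\e\nu_j\n{\partial_jF_j}_{j,\infty}^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
By duality, \eqref{orth1} follows if we show, for all $h$ and $F_j=\Pi_jF_j$, that
\begin{equation}\label{orth3}
\int w\Big|\sum_jd_{j,h}F_j\Big|^2\le8(1+h^2)\sum_j\nu_j\n{F_j}_{j,\infty}^2 .
\end{equation}
Up to a null set, $\{w>\tau\}\subset\prod_j\{v_j>\tau\}$. Integrating in $\tau$, we see that it suffices to prove \eqref{orth2} and \eqref{orth3} when $v_j=\one_{E_j}$ and $w=\one_{E_1\times\dots\times E_n}$. We shall use the implication
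\begin{equation}\label{count}
0\le\varphi(t)\le\min\{At^2,B\}\quad\Longrightarrow\quad\sum_j\varphi(\xi_j)\one_{\{|\wh\xi_j|\le r\}}\le Ar^2+B .
\end{equation}
To see it, pick an index with $|\wh\xi_j|\le r$, if there is one. Its term is at most $B$, and the others add up to at most $Ar^2$.

For \eqref{orth3}, we may multiply $F_j$ by $\one_{E_j\cup(E_j+h)}(x_j)$ without changing the left-hand side. Then $\n{F_j}^2\le2\nu_j\n{F_j}^2_{j,\infty}$. We conclude by Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{count} with $\varphi(t)=|e^{iht}-1|^2$.

For \eqref{orth2} we use the following claim. If $E\subset\R$ has finite measure and $F$ is a bounded Lipschitz function on $\R$ with values in a Hilbert space, there is $\Phi\in H^1(\R)$, with values in the same space, such that $\Phi'=F'$ a.e.\ on $E$ and
\begin{equation}\label{ext}
\n\Phi_2^2+\e^{-1}\n{\Phi'}_2^2\le\int_E|F|^2+|E|\big(\e\n F_\infty^2+C_\e\n{F'}_\infty^2\big).
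\end{equation}
Apply the claim to $E_j$ and to $F_j$, regarded as a function of $x_j$ with values in the range of $\Pi_j$. Then $\sum\partial_jF_j=\sum\partial_j\Phi_j$ on $\prod E_j$. Using \eqref{count} with $\varphi(t)=t^2/(1+t^2/\e)$, we get
\[
\Big\lVert\sum_j\partial_j\Phi_j\Big\rVert^2\le(r^2+\e)\sum_j\big(\n{\Phi_j}^2+\e^{-1}\n{\partial_j\Phi_j}^2\big),
\]
and \eqref{orth2} follows.

To prove the claim, let $\Omega$ be the union of the cells $I=[l,l+1]$, $l\in\mathbb Z$, with $|I\setminus E|\le\e/4$. Then $|\Omega|\le2|E|$ and $|\Omega\setminus E|\le\e|E|/2$. Fix $L\ge1$. On a component $J$ of $\Omega$, put $\Phi=F$ if $|J|>L$, and $\Phi=F-F(\min J)$ otherwise. Put $\Phi=0$ at the integers outside $\Omega$. Then $\int_\Omega|\Phi'|^2\le2|E|\n{F'}^2_\infty$, and
\begin{align*}
\int_\Omega|\Phi|^2&\le\int_E|F|^2+|E|\big(\tfrac\e2\n F_\infty^2+2L^2\n{F'}_\infty^2\big),\\
\sum_{l\in\partial\Omega}|\Phi(l)|^2&\le|E|\big(4L^{-1}\n F_\infty^2+2L^2\n{F'}_\infty^2\big).
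\end{align*}
On each remaining cell $I$, join the values at the endpoints by taking $\Phi'=F'$ on $I\cap E$ and $\Phi'$ constant on $I\setminus E$. Since $|I\setminus E|>\e/4$, we have, with an absolute constant $C$,
\[
\n\Phi_{H^1(I)}^2\le C\e^{-1}\big(|\Phi(l)|^2+|\Phi(l+1)|^2+|I\cap E|\,\n{F'}_\infty^2\big).
\]
Summing, and choosing $L$ large in terms of $\e$, we obtain \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
By \eqref{Rk} we may take $Z=I$. It is enough to find a bound for $k^2=1+i\kappa$, $0<\kappa<1$, and then let $\kappa\to0$. Below, $C$ depends only on $\e$. Let $g$ be a test function, $G=w^{1/2}g$ and $T_j=D_j(-\Delta-k^2)^{-1}$.

\textit{Estimate of $T_j$.} For fixed $\wh\xi_j$, the kernel of $T_j$ is $\frac i2\sgn(t)e^{ia|t|}$ with $\Im a>0$. Hence $\n{T_jF}_{j,\infty}\le\frac12\n F_{j,1}$ for every $F$. We claim that
\begin{equation}\label{Tj}
\n{T_jG}_{j,\infty}^2\le\tfrac14\nu_j\n g^2,\qquad\int v_j|T_jG|^2\le\pi^{-2}\nu_j^2\n g^2 .
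\end{equation}
The first bound follows from $\n G_{j,1}^2\le\nu_j\n g^2$. By Plancherel's theorem the second is a one-dimensional statement. Let $\int v=1$ and $f\in L^2(v\,dt)$, and put
\[
y_1=\int_{-\infty}^te^{ia(t-t')}fv\,dt',\quad y_2=\int_t^\infty e^{ia(t'-t)}fv\,dt',\quad\varrho=\cot\Big(\frac\pi2\int_{-\infty}^tv\Big).
\]
On the interval where $0<\varrho<\infty$, writing $y=\varrho y_1+\varrho^{-1}y_2$, we compute
\begin{align*}
\big(\varrho|y_1|^2-\varrho^{-1}|y_2|^2\big)'
&\le v\Big[-\frac\pi2|y_1-y_2|^2-\frac\pi2|y|^2+2\Re(\bar fy)\Big]\\
&\le v\Big[-\frac\pi2|y_1-y_2|^2+\frac2\pi|f|^2\Big].
\end{align*}
By the Cauchy--Schwarz inequality, the function differentiated on the left tends to zero at both ends of the interval. Integration gives $\int\frac14|y_1-y_2|^2v\le\pi^{-2}\int|f|^2v$, as required.

\textit{Decomposition.} Take $\chi\in C_0^\infty(0,r^2)$ with $0\le\chi\le1$ and $\chi(1)=1$, and let $M(\xi)=\chi(|\xi|^2)(\a\cdot\xi+k)$. Then
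\[
(\a\cdot D-k)^{-1}G=\sum_jD_jF_j+Q(D)G,\qquad F_j=T_jM(D)G,
\]
where, uniformly in $n$ and $\kappa$,
\[
Q(\xi)=\frac{1-|\xi|^2\chi(|\xi|^2)}{|\xi|^2-k^2}(\a\cdot\xi+k)=\frac{\a\cdot\xi}{1+|\xi|^2}+O\Big(\frac1{1+|\xi|^2}\Big).
\]
Both terms on the right have a uniformly bounded inverse Fourier transform in $\xi_1$. Thus $\n{w^{1/2}Q(D)G}\le C\nu_1\n g$.

\textit{Estimate of $F_j$.} Write $M(\xi)=\int_\R e^{ih\xi_j}m_j(h,\wh\xi_j)\,dh$. Then $m_j$ vanishes for $|\wh\xi_j|>r$, and $|m_j|+|\partial_hm_j|\le C(1+|h|)^{-3}$. Let $M_j=M|_{\xi_j=0}$ and $F_j^0=M_j(D)T_jG$. Since
\[
M-M_j=\int(e^{ih\xi_j}-1)m_j\,dh,\qquad i\xi_jM=-\int(e^{ih\xi_j}-1)\partial_hm_j\,dh,
\]
we have
\[
\beta_j:=\n{F_j-F_j^0}_{j,\infty}+\n{\partial_jF_j}_{j,\infty}\le C\int_\R\frac{\n{\Pi_jd_{j,h}G}_{j,1}}{(1+|h|)^3}\,dh .
\]
By \eqref{orth1} and Minkowski's inequality, $\sum\nu_j^{-1}\beta_j^2\le C\n g^2$. Hence $\sum\nu_j\beta_j^2\le C\n w^2_{Y_\infty}\n g^2$. The operator $M_j(D)$ acts only in $\wh x_j$ and has norm at most $r+|k|$, so $F_j^0$ is controlled by \eqref{Tj}. Inserting $F_j=F_j^0+(F_j-F_j^0)$ in the first two terms on the right of \eqref{orth2}, we find
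\[
\Big\lVert w^{1/2}\sum_jD_jF_j\Big\rVert\le\Big[(r^2+\e)^{1/2}(r+|k|)\Big(\frac1{\pi^2}+\frac\e4\Big)^{1/2}\n w_{Y_2}+C\n w_{Y_\infty}\Big]\n g .
\]
Let $k\to1$. The coefficient of $\n w_{Y_2}$ then tends to $2/\pi$ as $\e\to0$, and the lemma follows after renaming $\e$.
\end{proof}

\section{The Birman--Schwinger principle}\label{sec3}

The material of this section is standard; see \cite{Kato,DFS,HK}. We include the short argument that our setting allows. Let $V\in Y$, and write $V=AUA$ with the scalar function $A=|V|^{1/2}$ and $|U(x)|\le1$. By Lemma~\ref{lem1}, $AR_0(z)A$ extends to a bounded operator $K(z)$ for $z\in\rho(\D_0)$. For a test function $g$ and non-real $z$,
\begin{equation}\label{smooth}
|\Im z|\,\n{R_0(z)Ag}^2=|\Im(g,K(z)g)|\le\n{K(z)}\n g^2 .
\end{equation}
So multiplication by $A$ is bounded from $\H$ to $H^{-1}$ and, by duality, from $H^1$ to $\H$. Since it is closed in $\H$, we have $K(z)g=AR_0(z)Ag$ for all $g\in\H$.

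\begin{lemma}[Birman--Schwinger principle]\label{lemBS}
Let $V\in Y$.
\begin{itemize}
\item[(i)] If $z\in\rho(\D_0)$ and $\n{K(z)}<1$, then $\D_V$ is closed, $z\in\rho(\D_V)$ and
\begin{equation}\label{res}
(\D_V-z)^{-1}=R_0(z)-R_0(z)AU(1+K(z)U)^{-1}AR_0(z).
\end{equation}
\item[(ii)] If $\lambda\in\sigma_p(\D_V)\cap\R$, then $\liminf_{\e\to0^+}\n{K(\lambda+i\e)}\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $F\in\H$, the equation $(\D_V-z)\psi=F$ is equivalent to
\[
\psi=R_0(z)F-R_0(z)AU\phi,\qquad(1+K(z)U)\phi=AR_0(z)F,
\]
where $\phi=A\psi\in\H$. This proves (i).

Let $\D_V\psi=\lambda\psi$ with $\psi\neq0$. Then $\phi=A\psi\ne0$, since $\D_0$ has no eigenvalues. For the same reason,
\[
\psi_\e:=-R_0(\lambda+i\e)AU\phi=\psi+i\e R_0(\lambda+i\e)\psi
\]
converges to $\psi$ in $\H$. By Fatou's lemma,
\[
\n\phi\le\liminf\n{A\psi_\e}\le\liminf\n{K(\lambda+i\e)}\,\n\phi. \qedhere
\]
\end{proof}

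Formula \eqref{res} is the one by which Kato \cite{Kato} defines the perturbed operator. Hence our realization agrees with that of \cite{CLT,DFS}.

\section{Proof of the Theorems}\label{sec4}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Let $\nu=\n V_{Y_1}$ and $\Theta(z)>\nu$. If $z\in\rho(\D_0)$, Lemmas~\ref{lem1} and~\ref{lemBS}(i) give $z\in\rho(\D_V)$. If $z\in\sigma(\D_0)$, Lemma~\ref{lemBS}(ii) and the continuity of $\Theta$ show that $z$ is not an eigenvalue. This proves everything except the similarity.

For that we use Kato's theorem \cite[Theorems 1.5 and 5.1]{Kato}. Let $H_0$ be selfadjoint and $A,B$ closed and densely defined. Suppose that $|\Im z|^{1/2}(H_0-z)^{-1}A^*$ and $|\Im z|^{1/2}(H_0-z)^{-1}B^*$ are bounded uniformly in $z\notin\R$, and that $\sup_{z\notin\R}\n{A(H_0-z)^{-1}B^*}<1$. Then Kato's realization of $H_0+B^*A$ is similar to $H_0$. For $m=0$ and $B^*=AU$, the hypotheses follow from \eqref{smooth} and $\n{K(z)}\le2\nu/\pi<1$.
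\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $(\D_0-z)\Psi=f$, and that $\Psi\ne0$ wherever $f\ne0$. Put $V=-f\Psi^\dagger/|\Psi|^2$ where $f\ne0$, and $V=0$ elsewhere. Then
\begin{equation}\label{V}
(\D_0+V)\Psi=z\Psi,\qquad|V|=|f|/|\Psi|\ \text{ where }f\ne0 .
\end{equation}
Changing the signs of $\a_0,\dots,\a_n$, we may assume $\Re z\ge0$ in (i), and $\lambda>m$ in (ii) and (iii).

\textit{Dimension one.} We work in a plane where $\a_1=\sigma_1$ and $\a_0=\sigma_3$. Let $\theta=\Theta(z)$ and $(z+m)/k=e^{i\varphi}\cot(\theta/2)$, as in Section~\ref{sec2}, and put $h(\tau)=(e^{i\varphi}\cos\tau,\sin\tau)^T$. The functions $e^{\pm ikt}h(\pm\theta/2)$ solve the free equation. Define
\[
\Psi(t)=h\Big(\frac{\theta t}{2\ell}\Big)\ \text{ for }|t|\le\ell,\qquad\Psi(t)=e^{ik(|t|-\ell)}h(\pm\theta/2)\ \text{ for }\pm t>\ell .
\]
Then \eqref{V} gives $\n V_{L^1}\le\theta+2\ell(m+|z|)$, and we take $\ell$ small.

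\textit{Higher dimensions.} We place a one-dimensional example in a thin tube. Tubes are used in the same spirit in \cite{IJ,Cue20,BC}. Here a second, weak source keeps $\Psi$ from vanishing near the boundary of the tube, so that the constant is preserved.

Fix a unit vector $\omega$ and orthonormal coordinates $(t,x')$ with $t=x\cdot\omega$. Then $\D_0=\a_\omega D_t+\a'\cdot D_{x'}+m\a_0$, where $\a_\omega=\a\cdot\omega$. Let $\theta=\Theta(\lambda)$ and $k=\lambda\sin\theta$. Choose a unit vector $e$ with $\a_0e=e$, and put $u_\pm=\cos(\theta/2)e\pm\sin(\theta/2)\a_\omega e$. These unit vectors satisfy
\[
(\pm k\a_\omega+m\a_0)u_\pm=\lambda u_\pm,\qquad u_+^\dagger u_-=\cos\theta .
\]
Let $0<\e<1/10$. Take a non-zero smooth function $\chi$ supported in the unit ball of $\R^{n-1}$, with $0\le\chi\le1$, and let $\chi_T=e^{iT\Delta}\chi$. As $T\to\infty$, $(4\pi iT)^{(n-1)/2}\chi_T\to\int\chi$ locally uniformly. So we can fix $T>0$ such that $c:=\chi_T(0)\neq0$ and $|\chi_T/c-1|\le\e$ on the unit ball.

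Let $W$ be a large parameter, $L=W^{3/2}$ and $z=(\lambda^2+iW^{-3})^{1/2}$, so that $z\notin\R$ and $z\to\lambda$ as $W\to\infty$. Put
\begin{align*}
G_0&=\{t\in[0,L]\colon\cos\theta\,(1-\cos2kt)\le\e\sin^2\theta\},\\
G_1&=[0,L]-2kTW^2 .
\end{align*}
By periodicity, $|G_0|/L$ is bounded below as $W\to\infty$. For $l=0,1$ let $\tau_l(t)=|G_l\cap(-\infty,t]|/|G_l|$, and define
\[
\psi_0=\frac{\sin(\theta\tau_0)e^{ikt}u_++\sin(\theta-\theta\tau_0)e^{-ikt}u_-}{\sin\theta},\qquad\psi_1=\tau_1e^{ikt}u_+ .
\]
The functions $f_l=(\a_\omega D_t+m\a_0-\lambda)\psi_l$ vanish outside $G_l$, and $|f_1|\le1/L$. If $\cos 2kt$ is replaced by $1$ in the expansions of $|\psi_0|^2$ and $|f_0|^2$, these become $1$ and $(\theta\tau_0')^2$. The definition of $G_0$ therefore gives, on $G_0$,
\begin{equation}\label{onG}
|\psi_0|^2\ge1-2\e,\qquad|f_0|\le(1+\e)\frac\theta{|G_0|},\qquad\Re(\psi_0^\dagger e^{ikt}u_+)\ge-\e .
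\end{equation}
Both $\psi_l$ are outgoing at $\pm\infty$, so $\psi_l$ is the convolution of $f_l$ with
\[
\tfrac i2e^{ik|t|}\big(\a_\omega\sgn t+(m\a_0+\lambda)/k\big).
\]

Let $\Psi_l=R_0(z)[f_l(t)\chi(y)]$, where $y=x'/W$. The Fourier transform of $\Psi_l$ in $y$ is $\wh\chi(\xi)$ times the convolution of $f_l$ with
\[
\frac i2e^{ia|t|}\Big(\a_\omega\sgn t+\frac{W^{-1}\a'\cdot\xi+m\a_0+z}a\Big),\qquad a=\Big(k^2-\frac{|\xi|^2}{W^2}+\frac i{W^3}\Big)^{1/2}.
\]
We have $|a|\ge W^{-3/2}$ and $\n{f_l}_{L^1}\le2$, and $\wh\chi$ decays rapidly. So the region $|\xi|>W^{1/4}$ contributes $o(1)$ to $\Psi_l$, uniformly, as $W\to\infty$. In the remaining region $a=k-|\xi|^2/(2kW^2)+O(W^{-3})$. There, up to an error $O((1+|\xi|^2)W^{-1/2})$, the factor $e^{i(a-k)|t-t'|}$ equals $1$ if $t,t'$ lie in the same set $G_l$, and $e^{-iT|\xi|^2}$ if they lie in different ones. Consequently, uniformly in $t$ and $y$,
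\begin{align*}
\Psi_0&=\chi\psi_0+o(1),&\Psi_1&=\chi_Te^{ikt}u_++o(1)&&\text{for }t\in G_0,\\
\Psi_0&=\chi_Te^{-ikt}u_-+o(1),&\Psi_1&=\chi\psi_1+o(1)&&\text{for }t\in G_1 .
\end{align*}

Take $\Psi=\Psi_0+\e\bar c\,\Psi_1$ and $f=(f_0+\e\bar cf_1)\chi$, and put $\gamma=\e|c|^2$. Let $|y|\le1$ and let $W$ be large. For $t\in G_1$ we have $|\Psi|\ge|c|/2$. For $t\in G_0$, the vector $\Psi$ differs from $\chi\psi_0+\gamma e^{ikt}u_+$ by at most $2\e\gamma$. By \eqref{onG}, the squared length of the latter is at least $(1-3\e)(\chi^2+\gamma^2)$. Hence $|\Psi|\ge(1-5\e)(\chi^2+\gamma^2)^{1/2}$ there. The potential in \eqref{V} thus satisfies
\[
|V(t,x')|\le\Big[\frac{1+\e}{1-5\e}\,\frac{\theta}{|G_0|}\one_{G_0}(t)+\frac{2\e}L\one_{G_1}(t)\Big]\one_{\{|x'|\le W\}} .
\]

For (ii) take $\omega=(1,0,\dots,0)$. Then $\nu_1\le\theta+O(\e)$, while $\nu_j=O(W/L)\to0$ for $j\ge2$.

For (iii) take $\omega=n^{-1/2}(1,\dots,1)$, and $\lambda$ so large that $2\cos\theta\le\e\sin^2\theta$. Then $G_0=[0,L]$. The projection of either cylinder on any coordinate axis has length at most $L/\sqrt n+2W$. Hence $\nu_j\le\pi/(2\sqrt n)+O(\e)+o(1)$ for every $j$. Renaming $\e$ completes the proof.
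\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The lower bound follows from Theorems~\ref{thm1} and~\ref{thm2}, since $\n V_{Y_1}\le n\n V_{Y_\infty}$. The upper bound follows from Theorem~\ref{thm3}. Now suppose that $\n V_{Y_\infty}\le c$, where
\[
\kappa:=c\,\big[(2/\pi+\e)\sqrt n+C_\e\big]<1 .
\]
By Lemma~\ref{lem2}, $\n{K(z)}\le\kappa\cot(\Theta(z)/2)$. Lemma~\ref{lemBS} then shows that $\sigma_p(\D_V)\subset\B_{2\arctan\kappa}$ if $m>0$, and that $\sigma_p(\D_V)$ is empty if $m=0$. Thus $C_0(n)\ge[(2/\pi+\e)\sqrt n+C_\e]^{-1}$. Since $C_\e$ does not depend on $n$, we conclude by letting $n\to\infty$ and then $\e\to0$.
\end{proof}

\end{document}
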